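\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
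\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tA}{\widetilde A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Supersingular twisted Kummer varieties]{Supersingular twisted Kummer varieties modulo the sign involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 14J42, 14M20, 14D22, 14F08, 14G17.}
\thanks{\emph{Key words and phrases.} Symplectic varieties, twisted sheaves, Artin invariant, stability conditions, unirationality.}

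\begin{abstract}
Twisted sheaves on supersingular abelian surfaces give rise to the symplectic varieties of generalized Kummer type with the largest Artin invariant. Under an explicit arithmetic condition on the dimension and the characteristic $p\geq 3$, we show that such a variety is dominated by a supersingular abelian variety, and that its quotient by the sign involution is unirational. For $p=3$ and $p=5$ the condition holds in every dimension $2n$ with $p\nmid n+1$. In each fixed dimension it holds for a set of primes of positive density. This establishes the generalized Artin--Shioda conjecture for these varieties up to a double cover. The conjecture itself is not proved.
\end{abstract}

\maketitle

\section{Introduction}
Fu and Li \cite{FL18} conjectured that supersingular symplectic varieties are unirational, and Fu--Li--Zou \cite{FLZ} proved this for O'Grady's sixfolds attached to abelian surfaces. This paper concerns the generic case of the conjecture, that of maximal Artin invariant, for varieties of generalized Kummer type.

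\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p\geq3$. Following \cite{FL18}, a \emph{symplectic variety} over $k$ is a simply connected smooth projective variety with a closed non-degenerate $2$-form. It is \emph{supersingular} if its second crystalline cohomology has pure slope $1$.

Let $A$ be a supersingular abelian surface. The lattice $\NS(A)$ has rank $6$. Its discriminant is $-p^2$ if $A$ is superspecial and $-p^4$ otherwise, so the Artin invariant of $A$ is $1$ or $2$. The Brauer group of $A$ is isomorphic to the additive group of $k$. Twisting by a non-zero Brauer class raises the Artin invariant of the Mukai lattice by one; see \cite{BL18} for K3 surfaces and \cite{LZ} for abelian surfaces.

Assume that $A$ is not superspecial and that $\alpha\in\Br(A)$ is non-zero. Such pairs depend on two parameters, and their Mukai lattice has Artin invariant $3$, the largest possible value. Let $v$ be a primitive Mukai vector of positive rank with $v^2=2n+2$, and let $H$ be a $v$-generic polarization. We write
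\[
K_H(A,\alpha,v)
\]
for an Albanese fiber of the moduli space of $H$-stable $\alpha$-twisted sheaves with Mukai vector $v$, and call it a \emph{twisted Kummer variety}.

\subsection{Conjectural picture}
The following conjecture goes back to Artin and Shioda \cite{Ar74,Sh77} in dimension two.

\begin{conjecture}[{\cite{FL18}}]\label{conj}
A supersingular symplectic variety is unirational.
\end{conjecture}

\noindent The results closest to ours are these.
\begin{itemize}
\item For K3 surfaces, the conjecture holds in characteristic $2$ \cite{RS78} and for Kummer surfaces \cite{Sh77}. Zou \cite{Zou} recently proved it for Artin invariant at most $9$. The generic case, Artin invariant $10$, is open for odd $p$.
\item For O'Grady's resolutions of moduli spaces of untwisted sheaves on abelian surfaces, it is proved in \cite{FLZ}.
\item Smooth Albanese fibers of moduli spaces of untwisted sheaves on supersingular abelian surfaces are rationally chain connected \cite{FL18}.
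\item Fu--Huang--Li \cite{FHL} determine the motives of suitably liftable supersingular varieties of the known deformation types. Kummer type with Artin invariant $3$ is one of the cases they exclude.
\end{itemize}
Elliptic fibrations with a section, and birational maps to Hilbert schemes, come from isotropic classes having pairing $1$ with another class. At maximal Artin invariant no such class exists (Lemma \ref{lem:lattice}).

\subsection{Main results}
We use pairs of \emph{positive} classes with pairing $1$ instead. Their existence is governed by the following set.

\begin{definition}\label{def:Np}
A pair $(a,b)$ of positive integers is \emph{admissible} if $p\nmid a+b+1$ and $1-4ab$ is either zero or a non-square modulo $p$. Let $\cN_p$ be the smallest set of integers which contains $1$ and $2$, and which contains $a+b+1$ for every admissible pair $(a,b)$ of its elements.
\end{definition}

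\begin{theorem}\label{thm:main}
Let $A$ be a supersingular abelian surface over $k$ which is not superspecial, and let $0\neq\alpha\in\Br(A)$. Let $v$ be a primitive Mukai vector of positive rank with $v^2=2n+2\geq6$, and $H$ a $v$-generic polarization. Assume that $n+1\in\cN_p$. Then $X=K_H(A,\alpha,v)$ is a symplectic variety of dimension $2n$, and it has a symplectic involution $\iota$, acting trivially on $H^2(X,\QQ_\ell)$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item There are a supersingular abelian variety $B$, an integer $m\geq0$ and a dominant rational map $\psi\colon B\times\PP^m\dashrightarrow X$ such that $\psi(-b,y)=\iota\,\psi(b,y)$. In particular, $X$ is dominated by a supersingular abelian variety.
\item The quotient $X/\iota$ is unirational.
\end{enumerate}
\end{theorem}

We call $\iota$ the \emph{sign involution}, as it comes from the inversion of the abelian surface.

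\begin{corollary}\label{cor:cases}
The hypothesis $n+1\in\cN_p$ holds, and hence $X/\iota$ is unirational, in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $p\in\{3,5\}$ and $p\nmid n+1$;
\item $p=7$, $n\geq3$ and $7\nmid n+1$;
\item $n=2$ and $p\equiv2\pmod3$, or $n=3$ and $p\equiv3,5,6\pmod7$;
\item $n\geq 2$ is arbitrary and $p\equiv-1$ modulo each of $3,7,11,\dots,4n-5$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} falls short of Conjecture \ref{conj} in two ways. First, it does not show that $X$ itself is unirational. Second, the method needs the arithmetic hypothesis: if $-3$, $-7$ and $-15$ are all non-zero squares modulo $p$, then $\cN_p=\{1,2\}$ and the theorem is empty. Nothing is proved here about K3 surfaces of Artin invariant $10$.
\end{remark}

The proof has three steps.
\begin{enumerate}[\upshape(a)]
\item We lift $(A,\alpha)$ to characteristic zero with a Mukai lattice in which $v$ splits repeatedly into pairs of positive vectors with pairing $1$, ending with vectors of square $2$ or $4$.
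\item For each splitting $u=u_1+u_2$, extensions of stable objects define a dominant map $M(u_1)\times M(u_2)\dashrightarrow M(u)$. It respects the symplectic forms, so it remains dominant modulo $p$.
\item The final factors are built from abelian varieties and K3 surfaces, and the sign involution acts trivially on the K3 surfaces. These surfaces are unirational by Zou's theorem, and the abelian part becomes unirational after dividing by $\pm1$.
\end{enumerate}
The map in (b) is modeled on Voisin's map for cubic fourfolds \cite{Vo16}. Chen \cite{Ch18} described that map by extensions, and Li--Lin--Pertusi--Zhao \cite{LLPZ} studied extension maps for Kuznetsov components. Measuring a family by the rank of a $2$-form is an idea of Mumford \cite{Mum68}. Our lifting of the gerbe follows the approach of Bragg \cite{Bra23} for K3 surfaces.

In \S\ref{sec:moduli} we set up the moduli spaces and their liftings. In \S\ref{sec:maps} we split the Mukai vector and construct the extension maps. In \S\ref{sec:unirat} we carry out Step (c) and prove Theorem \ref{thm:main} and Corollary \ref{cor:cases}.

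\medskip
\noindent\textbf{Convention:}
\begin{itemize}
\item $(A,\alpha)$ is as in Theorem \ref{thm:main}, and $W=W(k)$.
\item $R$ is a discrete valuation ring finite over $W$. It is enlarged whenever needed.
\item The Mukai pairing is $\pair{(r,c,s)}{(r',c',s')}=c\cdot c'-rs'-r's$, and $U$ is the hyperbolic plane.
\item Stability of sheaves means Gieseker stability. A polarization is $v$-generic if it lies in an open chamber for $v$. The moduli space then depends only on the chamber.
\end{itemize}

\section{Twisted moduli spaces in positive characteristic}\label{sec:moduli}
In this section we construct smooth models of the moduli spaces over $R$, together with their Albanese fibrations.

\subsection{Twisted sheaves on supersingular abelian surfaces}
We use two standard facts.
\begin{itemize}
\item $\NS(A)$ is even of signature $(1,5)$, with discriminant group $(\ZZ/p)^4$. The quotient of $\NS(A)/p$ by its radical is an anisotropic plane \cite{Og79}.
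\item $\Br(A)$ is killed by $p$, and the identity component $\GG_a$ of the perfect group scheme $H^2(A,\mu_p)$ surjects onto it \cite{Mi76,Il79}.
\end{itemize}
Fix a $\mu_p$-gerbe $\cG$ representing $\alpha$ whose class lies in this identity component. Twisted sheaves are taken on $\cG$. The Mukai vector $v(F)$ is the numerical Chern character, given by $\sqrt[p]{\ch(F^{\otimes p})}$ for $F$ locally free and extended additively. We have $\chi(F,F')=-\pair{v(F)}{v(F')}$. Put
\[
\Lambda=p\ZZ\oplus\NS(A)\oplus\ZZ\cong U(p)\oplus\NS(A).
\]
The next lemma is in the style of \cite{BL18,LZ}.

\begin{lemma}\label{lem:lattice}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The Mukai vector of every twisted coherent sheaf lies in $\Lambda$.
\item There is a locally free twisted sheaf $V$ of rank $p$ with $\det V\cong\cO_A$ and $\End(V)=k$.
\item If $w\in\Lambda$ and $w^2=0$, then $\pair{w}{\Lambda}\subset p\ZZ$.
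\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a smooth projective curve $C\to A$, the group $H^2(C,\mu_p)$ is finite, so $\cG$ is trivial on $C$. Hence torsion sheaves have Mukai vectors in $\Lambda$.

The gerbe $\cG$ and the trivial gerbe are fibers of a $\mu_p$-gerbe on $A\times\mathbb A^1$. Period equals index on surfaces \cite{dJ04,Lie08}. So, after a finite cover of $\mathbb A^1$, the generic fiber carries a twisted sheaf of rank $p$. Extend it to a flat family. Its Chern character is constant, and it is integral on the trivial fiber. This gives a sheaf $V_0$ of rank $p$ on $\cG$ with $v(V_0)\in\Lambda$. Since $\alpha\neq 0$, every twisted sheaf is generically a sum of copies of $V_0$, and (i) follows.

(ii) Replace $V_0$ by its double dual. Choose a smooth curve $C\in|\det V_0\otimes P^{p}|$ with $P$ sufficiently ample. Let $V_1$ be the kernel of a surjection from $V_0$ onto a twisted line bundle on $C$. Then $V=V_1\otimes P$ has trivial determinant. The finite-dimensional algebra $\End(V)$ embeds into a division algebra, so it equals $k$.

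(iii) If $w=(r,c,s)$ is isotropic, then $c^2=2rs\equiv0\pmod p$. By anisotropy, $c$ lies in the radical modulo $p$.
\end{proof}

\subsection{Moduli spaces in characteristic zero}
Let $\tA$ be a complex abelian surface with a $\mu_p$-gerbe. Let $u$ be a primitive Mukai vector of non-zero rank with $u^2=2a>0$. We write $M(u)$ for the moduli space of $H$-semistable twisted sheaves with Mukai vector $\pm u$, the sign being chosen to make the rank positive. We always assume that all these sheaves are stable. Serre duality then defines Mukai's symplectic form $\omega_u$ on $M(u)$ \cite{Muk84}. Let $K(u)$ be an Albanese fiber.

\begin{theorem}[{Yoshioka \cite{Yo01,Yo06,Yo16}; see also \cite{MYY}}]\label{thm:Yoshioka}
The space $M(u)$ is a connected smooth projective variety, deformation equivalent to $\Pic^0(\tA)\times\tA^{[a]}$. The Chern character of a quasi-universal family induces an isomorphism of Hodge structures $H^{\mathrm{odd}}(\tA,\QQ)\to H^1(M(u),\QQ)$. For $a\geq2$ it induces an injection
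\[
H^{\mathrm{even}}(\tA,\QQ)\supset u^\perp\longrightarrow H^2(K(u),\QQ),
\]
whose image contains the transcendental part, and which is bijective for $a\geq3$.
\end{theorem}

Thus $T_u=\Aut^0(M(u))$ is an abelian variety isogenous to $\tA^2$. The kernel of the isogeny $T_u\to\Alb(M(u))$ is a deformation invariant, so it is $(\ZZ/a)^4$. It acts faithfully on $K(u)$. The fiber $K(u)$ is a point for $a=1$, a K3 surface for $a=2$, and of generalized Kummer type for $a\geq3$.

The inversion of $\tA$ acts trivially on $H^2(\tA,\mu_p)$, so it lifts to the gerbe. Pull-back gives an autoequivalence $\iota$ which preserves Mukai vectors, stability and the forms $\omega_u$. Its square is the tensor product with a $p$-torsion line bundle $P$. As $\iota^2$ commutes with $\iota$, we have $P\cong P^{-1}$, so $P$ is trivial. Hence $\iota$ is an involution of $M(u)$. By Theorem \ref{thm:Yoshioka} it acts as $-1$ on $H^1(M(u),\QQ)$. Therefore
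\begin{equation}\label{eq:sign}
\iota(t\cdot x)=(-t)\cdot\iota(x)\qquad(t\in T_u,\ x\in M(u)).
\end{equation}

\begin{lemma}\label{lem:fixed}
If $a\leq2$, then $\iota$ fixes some Albanese fiber of $M(u)$ pointwise.
\end{lemma}

\begin{proof}
The induced involution of the Albanese variety has a fixed point. Let $S$ be the fiber over it. For $a=1$ we are done. For $a=2$, the kernel $G\cong(\ZZ/2)^4$ acts faithfully and symplectically on the K3 surface $S$, and it commutes with $\iota|_S$ by \eqref{eq:sign}. A finite abelian group of symplectic automorphisms of a complex K3 surface has order at most $16$ \cite{Ni79}. So $\iota|_S$ is the action of some $g\in G$. If $2t=g$, then $\iota$ fixes $t\cdot S$ pointwise.
\end{proof}

\subsection{Lifting}
Let $L\subset\NS(A)$ be a sublattice of rank $2$ which contains an ample class and has discriminant prime to $p$. Set
\[
N_L=p\ZZ\oplus L\oplus\ZZ\subset\Lambda .
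\]

\begin{proposition}[Liftability]\label{prop:lift}
The triple $(A,L,\cG)$ lifts to a projective abelian scheme $\cA$ over some $R$, with a $\mu_p$-gerbe. The lattice $N$ of Mukai vectors on the geometric generic fiber satisfies $N_L\subset N\subset\Lambda$.
\end{proposition}

\begin{proof}
The Gram matrix of $L$ is invertible modulo $p$, so a basis of $L$ has independent classes in $H^1(A,\Omega^1_A)$. Hence the universal deformation of $(A,L)$ is a projective abelian scheme over $W[\![s_1,s_2]\!]$. Let $\Phi$ be its formal Brauer group \cite{AM77}, with coordinate $x$.

The lattice $L$ contains a polarization of degree prime to $p$, and the supersingular locus in the corresponding moduli space is a curve \cite{KO87}. So the generic fiber over $k[\![s_1,s_2]\!]$ is not supersingular. Thus the series $[p](x)$ is non-zero modulo $p$.

A $\mu_p$-gerbe is a $\GG_m$-gerbe with a trivialization of its $p$-th power. Since $H^3(A,\cO_A)=0$, the $\GG_m$-gerbe underlying $\cG$ has a formal lift $\beta$ over $W[\![s_1,s_2]\!]$. The $p$-th power of $\beta$, with its trivialization on $A$, defines a point $\theta$ of $\Phi$. The trivialization extends to the $p$-th power of $\beta+x$ exactly when
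\[
g(s_1,s_2,x):=[p](x)+_\Phi\theta=0 .
\]
The series $g$ lies in the maximal ideal and is non-zero modulo $p$. So $W[\![s_1,s_2,x]\!]/(g)$ is a non-zero flat $W$-algebra, and it has a point with values in some $R$. This gives $\cA$ and a formal lift of $\cG$.

The sheaf $V$ of Lemma \ref{lem:lattice} lifts to the formal gerbe. Indeed, the trace $\Ext^2(V,V)\to H^2(A,\cO_A)$ is bijective, and it sends the obstruction for $V$ to that for $\det V$, which vanishes because $\Pic^0_{\cA/R}$ is smooth. By Grothendieck's existence theorem, the endomorphism algebra of the lift is an Azumaya algebra of degree $p$ on $\cA$. Its $\mu_p$-gerbe lifts $\cG$.

Specialization and Lemma \ref{lem:lattice}(i) give $N\subset\Lambda$. The classes of the rank $p$ bundle, of twisted line bundles on curves with class in $L$, and of points generate $N_L$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $u\in N_L$ be primitive in $N$ and of non-zero rank, with $u^2=2a>0$ and $p\nmid a$. Let $H\in L$ be ample. Assume that, on both geometric fibers of $\cA$, every $H$-semistable sheaf with Mukai vector $\pm u$ is stable.
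\begin{enumerate}[\upshape(i)]
\item The relative moduli space $\cM(u)$ is smooth and projective over $R$, with connected fibers, and $\omega_u$ is a non-degenerate relative $2$-form.
\item The abelian varieties $T_u$ and $\Alb(M(u))$ extend to abelian schemes $\cT_u$ and $\cJ_u$ with supersingular special fibers. The action of $T_u$ and the Albanese morphism extend as well.
\item The morphism $\cM(u)\to\cJ_u$ is smooth. If $\cK(u)$ is its fiber over an $R$-point, then $\cT_u\times\cK(u)\to\cM(u)$ is finite \'etale. The special fiber of $\cK(u)$ is an Albanese fiber of $\cM(u)_k$, and it is a symplectic variety when $a\geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Projective relative moduli spaces exist by \cite{Lie07,La14}. For a stable sheaf, the trace identifies the obstruction to lifting with the obstruction for its determinant. The latter vanishes because $c_1(u)$ lifts. Relative Serre duality gives the non-degenerate form. Connectedness follows from Theorem \ref{thm:Yoshioka} and Zariski's connectedness theorem.

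(ii) Both abelian varieties are isogenous to the square of the generic fiber of $\cA$. The Albanese morphism extends by the N\'eron mapping property.

The variety $\cM(u)_k$ has trivial canonical bundle, so it is not ruled. By Matsusaka--Mumford \cite{MM64}, an automorphism of the generic fiber that preserves the numerical class of a relative polarization extends to $\cM(u)$. Apply this over the local ring of $\cT_u$ at the generic point of its special fiber, and also to the points of $\cT_u(R)$. The action then extends over an open set meeting the special fiber, and over all its translates.

(iii) The isogeny $\cT_u\to\cJ_u$ has degree $a^4$, so it is \'etale. Its base change to $\cM(u)$ is $\cT_u\times\cK(u)\to\cM(u)$, and the smoothness assertion follows. The special fiber of $\cK(u)$ is simply connected by specialization. Hence $\cM(u)_k\to(\cJ_u)_k$ is the Albanese morphism. Finally, $K(u)$ has no non-zero $1$-form, so the two factors are orthogonal for $\omega_u$. Thus $\omega_u$ is non-degenerate on $\cK(u)$. It is closed because it is closed in characteristic zero.
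\end{proof}

\section{Dominant maps among twisted moduli spaces}\label{sec:maps}

\subsection{Splitting the Mukai vector}
A \emph{complete splitting} of $v$ in a lattice is a finite rooted binary tree, labeled by vectors of that lattice, such that:
\begin{itemize}
\item the root is $v$, and every leaf has square $2$ or $4$;
\item the children $u_1,u_2$ of a vertex $u$ satisfy $u=u_1+u_2$ and $\pair{u_1}{u_2}=1$;
\item every vertex has non-zero rank, and positive square prime to $p$.
\end{itemize}
If $u_1^2=2a$ and $u_2^2=2b$, then $u^2=2(a+b+1)$. This explains Definition \ref{def:Np}.

\begin{proposition}\label{prop:split}
Let $v$ and $H$ be as in Theorem \ref{thm:main}. There are a lattice $L$ as in Proposition \ref{prop:lift} and a complete splitting of $v$ in $N_L$. Moreover, the chamber of $H$ contains a class of $L$ for which every vertex satisfies the hypotheses of Proposition \ref{prop:model}.
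\end{proposition}

\begin{proof}
\emph{Step 1: the lattice.} Fix a derivation of $n+1$ from $1$ and $2$ as in Definition \ref{def:Np}. The class $c_1(v)$ is a multiple of a primitive class $c$, and $p\nmid c^2$ because $p\nmid v^2$. Let $\Sigma$ be the set of primes dividing $2pc^2$, or dividing $ab(a+b+1)(4ab-1)$ for some pair $(a,b)$ in the derivation. Fix a prime $\ell\notin\Sigma$.

We choose $h\in\NS(A)$ such that
\[
D=(c\cdot h)^2-c^2h^2
\]
is prime to $\Sigma$ and has $\ell$-adic valuation $1$. This is possible locally. At a prime dividing $c^2$, take $c\cdot h$ to be a unit. At another prime of $\Sigma$, including $p$, take $h\in c^\perp$ of unit square. At $\ell$, take $h\in c^\perp$ with square of valuation $1$. These are finitely many congruence conditions, so $h$ can be chosen in the chamber of $H$.

Put $L=\ZZ c+\ZZ h$ and $N_q=N_L\otimes\ZZ_q$. Then $D>0$, and $N_L$ has signature $(2,2)$ and determinant $p^2D$. We have $\pair{v}{N_L}=\ZZ$, because $v$ is primitive and $v^2$ is prime to $pD$.

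By induction on the tree, it suffices to prove the following claim. Let $(a,b)$ be a pair in the derivation, and let $u\in N_L$ satisfy $u^2=2(a+b+1)$ and $\pair{u}{N_L}=\ZZ$. Then the affine quadric
\[
\mathcal Q=\{x\in N_L\otimes\QQ\mid x^2=2a,\ \pair{x}{u}=2a+1\}
\]
has a Zariski dense set of points in $N_L$. Indeed, the rank is not constant on $\mathcal Q$, so we can take $u_1=x$ and $u_2=u-x$ of non-zero ranks.

\emph{Step 2: local points.} By Witt's theorem over local rings \cite[\S4]{Kn02}, two vectors of $N_q$ with the same square, each pairing with $N_q$ onto $\ZZ_q$, are related by an isometry. So it is enough to find $x_1,x_2\in N_q$ with Gram matrix $\left(\begin{smallmatrix}2a&1\\1&2b\end{smallmatrix}\right)$ such that $\pair{x_1+x_2}{N_q}=\ZZ_q$. The last condition is automatic if $q\mid pD$.

Let $q\neq p$, and let $e,f$ be a hyperbolic basis of $U(p)\otimes\ZZ_q$. Take
\[
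x_1=e+af,\qquad x_2=te+(1-at)f+y,\qquad y\in L\otimes\ZZ_q,\quad y^2/2=at^2-t+b .
\]
If $q\nmid D$, the form $y^2/2$ represents all units. We can choose $t$ so that $at^2-t+b$ is a unit, after possibly exchanging $a$ and $b$ when $q=2$. Then $x_1+x_2$ is primitive in the unimodular lattice $N_q$. If $q\mid D$, take $y=zc$. The equation in $(t,z)$ is then a smooth affine conic modulo $q$, which has a $\ZZ_q$-point.

Let $q=p$. The lattice $L\otimes\ZZ_p$ is the unimodular anisotropic plane. If $1-4ab$ is a non-square modulo $p$, this plane has the required Gram matrix. If $p\mid4ab-1$, the Gram matrix diagonalizes to $\langle2a\rangle\oplus\langle(4ab-1)/2a\rangle$. The first summand embeds into $L\otimes\ZZ_p$ and the second into $U(p)\otimes\ZZ_p$.

The quadric also has real points. By the Hasse--Minkowski theorem it has a rational point $x_0$.

\emph{Step 3: integral points.} We use the spinor norm $\theta$ and strong approximation \cite[\S\S101, 104]{OM63}. The space $u^\perp$ is ternary and indefinite, and $G=\SO(u^\perp)$ acts transitively on the points of $\mathcal Q$ over every field. Choose an adelic point $g$ of $G$ with $g_qx_0\in N_q$ for all $q$.

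The stabilizer of $x_0$ is the norm-one torus of $E=\QQ(\sqrt{-D(4ab-1)})$, and its spinor norms are the norms from $E$. The id\`ele group modulo $\QQ^\times$ and these norms has order $2$. As $\ell$ ramifies in $E$, this quotient is generated by a non-square unit at $\ell$. The lattice $u^\perp\cap N_\ell$ has a unimodular summand of rank $2$, so such a unit is the spinor norm of an element of $G(\QQ_\ell)$ preserving $N_\ell$.

After changing $g_\ell$ by that element if necessary, and changing $g$ by an adelic point of the stabilizer, we may assume that $\theta(g)$ is rational. Since $u^\perp$ is indefinite, $\theta(g)=\theta(\gamma)$ for some $\gamma\in G(\QQ)$. Strong approximation for the spin group gives $\gamma'\in G(\QQ)$ close to $g\gamma^{-1}$ at the finite places. Then $\gamma'\gamma x_0\in N_L$. The stabilizer of $N_L$ in $G(\QQ)$ is Zariski dense by Borel's density theorem, and the claim follows.

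\emph{Step 4: the polarization.} Let $u=(r,c_u,s)$ be a vertex, with its sign changed so that $r>0$. Suppose that a semistable sheaf of class $u$, on either fiber, has stable factors of classes $b_j=(r_j,c_j,s_j)\in\Lambda$. Then $b_j^2\geq-2$ and
\[
b_j=\frac{r_j}{r}\,u+(0,\xi_j,0),\qquad \xi_j\cdot H=0,\qquad
\sum_j\frac{\xi_j^2}{r_j}=\sum_j\frac{b_j^2}{r_j}-\frac{u^2}{r}.
\]
By the Hodge index theorem, the integral classes $r\xi_j$ have squares bounded below in terms of $u$. The hyperplanes orthogonal to non-zero classes with such a bound are locally finite in the ample cone.

Replace $H$ by a class of $L$ in the same chamber which lies on none of these hyperplanes, except those containing $L$. Then every $\xi_j$ is orthogonal to $L$. Choose $u'\in N_L$ with $\pair{u}{u'}=1$. We get $r_j/r=\pair{b_j}{u'}\in\ZZ$, so the sheaf is stable. The vector $u'$ also shows that $u$ is primitive in $N$.
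\end{proof}

\subsection{Generic objects}
Fix $L$, $H$ and a splitting as above, and a lifting as in Proposition \ref{prop:lift}. The geometric generic fiber, its gerbe and $\iota$ descend to a countable algebraically closed subfield $k_0$. Embed $k_0$ into $\CC$, and let $\mathcal D$ be the bounded derived category of twisted sheaves on the resulting complex surface $\tA$.

We recall from \cite{Bri08,HMS08,MYY} that there is a connected manifold $\operatorname{Stab}$ of Bridgeland stability conditions on $\mathcal D$ with the following properties.
\begin{enumerate}[\upshape(S1)]
\item The kernels of the central charges on $N_\RR$ are exactly the orthogonal complements of the positive definite planes. They are negative definite.
\item For a fixed object, stability is an open condition on $\operatorname{Stab}$ and semistability is a closed one.
\item A stable object of class $b$ satisfies $b^2\geq0$ and $\dim\Ext^1=b^2+2$.
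\item For each vertex $u$ there is a point of $\operatorname{Stab}$ whose stable objects of class $\pm u$ are the shifts of the sheaves in $M(u)$.
\end{enumerate}

Let $E\in\mathcal D$ and $\partial\in\Der(\CC/k_0)$. Base change along $z\mapsto z+\epsilon\,\partial z$ gives a first-order deformation of $E$, with a class $\kappa_E(\partial)\in\Ext^1(E,E)$. Define an alternating form on $\Der(\CC/k_0)$ by
\[
\omega_E(\partial,\partial')=\Tr\bigl(\kappa_E(\partial)\circ\kappa_E(\partial')\bigr)\in H^2(\tA,\cO)\cong\CC .
\]
Clearly $\rk\omega_E\leq\dim\Ext^1(E,E)$.

View $E$ as a complex of modules over the Azumaya algebra. Up to a fixed non-zero constant, $\omega_E$ is the component in $H^2(\tA,\cO)\otimes\Omega^2_{\CC/k_0}$ of the Chern character, relative to $k_0$, of the underlying complex of $\cO$-modules (compare \cite{KM09}). Hence $\omega_E$ is additive in distinguished triangles. So if $E$ is an iterated extension of stable objects of classes $b_1,\dots,b_m$, then
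\begin{equation}\label{eq:rank}
\rk\omega_E\leq\sum_{j=1}^m(b_j^2+2).
\end{equation}

\begin{definition}
An object $E$ of class $u$ is \emph{generic} if $\rk\omega_E=u^2+2$.
\end{definition}

If $E$ is a sheaf in $M(u)$, then $\omega_E$ is the pull-back of $\omega_u$ along the corresponding $\CC$-point of the $k_0$-variety $M(u)$. Thus $E$ is generic exactly when this $\CC$-point lies over the generic point of $M(u)$.

The next lemma says that there are no totally semistable walls; compare \cite{BM14,MYY}.

\begin{lemma}\label{lem:nowall}
Let $E$ be a generic object of class $u$, with $u^2>0$. If $E$ is stable at one point of $\operatorname{Stab}$, then it is stable at every point.
\end{lemma}

\begin{proof}
By (S2) and connectedness, it suffices to show that $E$ is never strictly semistable. Suppose that it has Jordan--H\"older factors of classes $b_1,\dots,b_m$, with $m\geq2$. By (S1) and (S3), these classes lie in one half of the closed positive cone of a Lorentzian subspace of $N_\RR$. So $\pair{b_i}{b_j}\geq(b_i^2b_j^2)^{1/2}$, and the pairing vanishes only for proportional isotropic classes.

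A non-zero pairing $\pair{b_i}{b_j}$ is at least $2$. This is clear if neither class is isotropic, and it follows from Lemma \ref{lem:lattice}(iii) otherwise. Since $u^2>0$, the graph of non-zero pairings on $\{1,\dots,m\}$ is connected. Therefore
\[
\sum_j(b_j^2+2)=u^2+2m-2\sum_{i<j}\pair{b_i}{b_j}\leq u^2+2m-4(m-1)<u^2+2 .
\]
This contradicts \eqref{eq:rank}.
\end{proof}

\subsection{The extension map}

\begin{theorem}\label{thm:ext}
Let $u$ be a vertex of the splitting, with children $u_1,u_2$. There is a dominant rational map
\[
f\colon M(u_1)\times M(u_2)\dashrightarrow M(u),
\]
defined over $k_0$, such that $f^*\omega_u=\pm\omega_{u_1}\pm\omega_{u_2}$ and $f\circ(\iota\times\iota)=\iota\circ f$.
\end{theorem}

\begin{proof}
The plane $P$ spanned by $u_1$ and $u_2$ is positive definite. By (S1), choose $\sigma\in\operatorname{Stab}$ whose central charge has kernel $P^\perp$. Let $(F_1,F_2)$ be a $\CC$-point of $M(u_1)\times M(u_2)$ lying over the generic point. Both sheaves are $\sigma$-stable by (S4) and Lemma \ref{lem:nowall}.

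Choose shifts $E_i$ of $F_i$, of class $u_i$, whose phases $\phi_i$ differ by less than $1$. After renumbering, $\phi_1<\phi_2$. The groups $\Ext^j(E_2,E_1)$ vanish unless $j\in\{1,2\}$, and $\chi(E_2,E_1)=-1$. Hence $\Ext^1(E_2,E_1)\neq0$. Let
\[
E_1\longrightarrow E\longrightarrow E_2
\]
be any non-split extension. The form $\omega_E=\omega_{E_1}+\omega_{E_2}$ has rank $u_1^2+u_2^2+4=u^2+2$. So $E$ is generic.

\emph{Step 1: $E$ is $\sigma$-stable.} Refine the Harder--Narasimhan filtration of $E$ to one with stable factors, of classes $b_1,\dots,b_m$. Their phases lie in $[\phi_1,\phi_2]$. A stable subobject of phase $\phi_2$ would map isomorphically onto $E_2$ and split the extension. Dually, the phase $\phi_1$ does not occur. Therefore the orthogonal projection of $b_j$ to $P$ is
\[
\lambda_ju_1+\mu_ju_2,\qquad\lambda_j,\mu_j>0,\qquad\sum_j\lambda_j=\sum_j\mu_j=1 .
\]
Put $x_j=\pair{b_j}{u_1}$ and $y_j=\pair{b_j}{u_2}$. These are positive integers, with sums $u_1^2+1$ and $u_2^2+1$ respectively. Hence
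\begin{equation}\label{eq:xy}
x_j\leq u_1^2+2-m,\qquad y_j\leq u_2^2+2-m .
\end{equation}
Since $P^\perp$ is negative definite, $b_j^2\leq\lambda_jx_j+\mu_jy_j$. With \eqref{eq:rank} this gives
\[
u^2+2\leq\sum_j(b_j^2+2)\leq\sum_j(\lambda_jx_j+\mu_jy_j)+2m\leq u_1^2+u_2^2+4=u^2+2 .
\]
So equality holds throughout, and in particular in \eqref{eq:xy} for every $j$.

Suppose that $m\geq2$. Equality in \eqref{eq:xy} for one index forces $x_i=y_i=1$ for all other indices. So all $x_j$ and $y_j$ equal $1$. Then the numbers $b_j^2=\lambda_j+\mu_j$ are positive even integers with sum $2$, which is impossible. Hence $m=1$.

\emph{Step 2: the map.} By Lemma \ref{lem:nowall} and (S4), a shift of $E$ is a sheaf in $M(u)$. This holds for every non-split extension, so we obtain a morphism
\[
\PP(\Ext^1(E_2,E_1))\longrightarrow M(u)_\CC .
\]
Every point of its image is generic. The image therefore misses an ample divisor defined over $k_0$, so it is a single point.

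This point is fixed by all automorphisms of $\CC$ over the function field of $M(u_1)\times M(u_2)$. Hence it is rational over that field. It defines $f$, which is dominant because $E$ is generic. Additivity of $\omega_E$ gives the formula for $f^*\omega_u$, the signs coming from the shifts.

All $\CC$-points over the generic point are conjugate over $k_0$. So $f$ is computed at each of them by a non-split extension, with the same shifts. The functor $\iota$ preserves such extensions, and this proves equivariance.
\end{proof}

\section{Unirationality}\label{sec:unirat}
We first treat the two kinds of factors produced by the leaves of the splitting.

\subsection{Kummer varieties}
For surfaces, the following statement is due to Shioda \cite{Sh77}.

\begin{lemma}\label{lem:Kummer}
If $B$ is a supersingular abelian variety over $k$, then $B/\pm1$ is unirational.
\end{lemma}

\begin{proof}
The curve $C\colon y^2=x^p-x$ is a quotient of the Hermitian curve $y^{p+1}=x^p-x$, so it is supersingular. Put $g=\dim B$. As $B$ is isogenous to a power of a supersingular elliptic curve, there is a surjection $C^g\to B$ which carries the diagonal hyperelliptic involution $\tau$ to $-1$. So it suffices to treat $C^g/\tau$.

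With $z_i=y_i/y_1$, this quotient is birational to the variety
\[
x_i^p-x_i=z_i^2\,(x_1^p-x_1),\qquad i=2,\dots,g .
\]
This variety is \'etale over the affine space with coordinates $x_1,z_2,\dots,z_g$, and it is irreducible. Its generic fiber over $F=k(z_2,\dots,z_g)$ is thus a smooth connected one-dimensional subgroup of $\GG_{a,F}^g$. Such a group becomes isomorphic to $\GG_a$ over $F^{1/p^e}$ for some $e$. The field $F^{1/p^e}$ is purely transcendental over $k$, and the lemma follows.
\end{proof}

\subsection{The K3 factors}

\begin{lemma}\label{lem:K3}
In Proposition \ref{prop:model}, suppose that $u^2=4$. Then the special fiber $S$ of $\cK(u)$ is a unirational K3 surface.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Yoshioka}, the second cohomology of $K(u)$ is spanned by divisor classes and by the image of the even cohomology of $\tA$ under an algebraic correspondence. The correspondence specializes, and the even cohomology of $A$ is spanned by algebraic classes. So $S$ has Picard number $22$.

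The transcendental lattice of $K(u)$ has rank at most $4$, since $L$ lifts. Hence $\NS(K(u))$ has rank at least $18$, and its discriminant group has at most $4$ generators. Its form modulo $p$ therefore has rank at least $14$. The same holds for $\NS(S)$, whose form modulo $p$ has rank $22-2\sigma(S)$, where $\sigma(S)$ is the Artin invariant. Thus $\sigma(S)\leq4$. Supersingular K3 surfaces of Artin invariant at most $9$ are unirational by \cite[Theorem A]{Zou}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose $L$, the splitting and the polarization by Proposition \ref{prop:split}, and lift by Proposition \ref{prop:lift}. Let $w_1,\dots,w_d$ be the leaves. Composing the maps of Theorem \ref{thm:ext} and enlarging $R$, we get a rational map
\[
\varphi\colon\cM(w_1)\times_R\dots\times_R\cM(w_d)\dashrightarrow\cM(v),\qquad
\varphi^*\omega_v=\sum_i\pm\,\omega_{w_i},
\]
between smooth projective $R$-schemes of the same relative dimension. On the generic fiber it commutes with $\iota$.

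The target is proper, so $\varphi$ is defined at the generic point of the special fiber. The identity of forms holds there by flatness, and its right-hand side is non-degenerate. Hence $\varphi$ is generically \'etale on the special fiber.

By Lemma \ref{lem:fixed}, choose the fibers $\cK(w_i)$ so that $\iota$ fixes their generic fibers pointwise. Put
\[
\cT=\prod_i\cT_{w_i},\qquad\cS=\prod_i\cK(w_i).
\]
Composing $\varphi$ with the \'etale covers of Proposition \ref{prop:model}(iii) gives $\varphi'\colon\cT\times\cS\dashrightarrow\cM(v)$. By \eqref{eq:sign}, we have $\varphi'(-t,s)=\iota\,\varphi'(t,s)$ on the generic fiber.

The generic fiber of $\cS$ is simply connected. So the composite of $\varphi'$ with $\cM(v)\to\cJ_v$ factors through a morphism $\cT\to\cJ_v$. Take the image of $0$ as the origin of $\cJ_v$, so that this morphism is a homomorphism. Let $\cK$ be the fiber of $\cM(v)$ over the origin. All Albanese fibers are translates of one another. Hence $\cK_k\cong X$, and $X$ is symplectic of dimension $2n$ by Proposition \ref{prop:model}.

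The involution $\iota$ preserves the generic fiber of $\cK$. It acts trivially on its second cohomology, by Theorem \ref{thm:Yoshioka}. By Matsusaka--Mumford it extends to $\cK$. Its restriction to $X$ is symplectic and acts trivially on $H^2(X,\QQ_\ell)$.

Let $\cB$ be the identity component of $\cT\times_{\cJ_v}\cT_v$. It is an abelian scheme, finite \'etale over $\cT$, so $B=\cB_k$ is supersingular. Define
\[
\Psi\colon\cB\times\cS\dashrightarrow\cK,\qquad\Psi\bigl((t,t'),s\bigr)=(-t')\cdot\varphi'(t,s).
\]
The pair $(t',\Psi)$ lifts $\varphi'$ along the \'etale cover $\cT_v\times\cK\to\cM(v)$. Hence it is generically \'etale on the special fiber, and $\Psi_k$ is dominant. By \eqref{eq:sign},
\[
\Psi(-b,s)=\iota\,\Psi(b,s).
\]
This holds on the generic fiber, and therefore on the special fiber.

The variety $\cS_k$ is a product of points and K3 surfaces. By Lemma \ref{lem:K3} it is dominated by a projective space $\PP^m$. This gives the map $\psi$ in (i). Since $\PP^m$ is dominated by a power of a supersingular elliptic curve, the last assertion of (i) follows.

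Finally, $\psi$ induces a dominant rational map $(B/\pm1)\times\PP^m\dashrightarrow X/\iota$. Lemma \ref{lem:Kummer} now gives (ii). \qed

\subsection{Proof of Corollary \ref{cor:cases}}
We argue by induction on $s=n+1$, in each case giving an admissible pair $(a,b)$ in $\cN_p$ with $a+b+1=s$.

(i) For $p=3$, the condition on $1-4ab$ is $3\nmid ab$. Use $(1,s-2)$ if $s\equiv1$, and $(2,s-3)$ if $s\equiv2$. For $p=5$, the condition is $ab\equiv1,2,4$. Use $(1,s-2)$ if $s\equiv1,3,4$, and $(3,s-4)$ if $s\equiv2$.

(ii) For $p=7$, the condition is $ab\equiv2,3,4,6$. Use $(2,2)$ for $s=5$. For the other $s\geq4$, use $(1,s-2)$ if $s\equiv1,4,5,6$, and $(4,s-5)$ if $s\equiv2,3$. The value $3$ is never needed.

(iii) Use $(1,1)$ and $(1,2)$, for which $1-4ab$ equals $-3$ and $-7$.

(iv) The Kronecker character of the negative discriminant $1-4b$ is odd and has period $4b-1$. So it takes the value $-1$ at $p$, for every $b\leq n-1$. The hypothesis also forces $p>n+1$. Hence the pairs $(1,b)$ with $b\leq n-1$ are admissible, and they generate all integers from $3$ to $n+1$. \qed

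\end{document}
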